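# The Dixmier–Moeglin equivalence and birational normal forms for Poisson polynomial algebras without torus actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poisson Dixmier–Moeglin equivalence is proved for every iterated Poisson polynomial algebra whose defining derivations are locally finite. No torus action, diagonal form or commutation relation is required. This follows from a necessary and sufficient condition for the equivalence to survive a Poisson polynomial extension, which involves a single derivation of the Poisson center of each relevant quotient field. The Gel'fand–Kirillov theorem of Goodearl and Launois is also extended to algebras with triangular derivations $\alpha_i$ and arbitrary derivations $\delta_i$. Every Poisson prime quotient of such an algebra localizes to a quadratic Poisson torus over a field, extended by commuting derivations. Examples show that the hypotheses cannot be omitted.

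## 0. Introduction

Throughout, $k$ is a field of characteristic zero, rings are commutative $k$-algebras, and derivations are $k$-linear.

Let $B$ be a Poisson algebra, $\alpha$ a Poisson derivation of $B$, and $\delta$ a derivation such that
$$\delta(\{a,b\})=\{\delta(a),b\}+\{a,\delta(b)\}+\alpha(a)\delta(b)-\delta(a)\alpha(b).\tag{0-1}$$
The *Poisson polynomial algebra* $B[x;\alpha,\delta]_p$ is $B[x]$ with $\{x,b\}=\alpha(b)x+\delta(b)$ for $b\in B$. Every extension of the bracket to $B[x]$ with $\{x,B\}\subseteq Bx+B$ has this form [13, Theorem 1.1]. We study the iterated extensions
$$A=k[x_1][x_2;\alpha_2,\delta_2]_p\cdots[x_n;\alpha_n,\delta_n]_p,\qquad A_i=k[x_1,\dots,x_i].\tag{0-2}$$
Goodearl and Launois [6] proved two structure theorems for these algebras, and we strengthen both.

**0.1. The Poisson Dixmier–Moeglin equivalence.** Write $Z_p$ for the Poisson center. A Poisson prime $P$ of an affine Poisson algebra $R$ is *rational* if $Z_p(\operatorname{Fract}R/P)$ is algebraic over $k$. It is *primitive* if it is the largest Poisson ideal inside some maximal ideal. Locally closed Poisson primes are primitive, and primitive ones are rational [12, Propositions 1.7, 1.10]. The *Poisson Dixmier–Moeglin equivalence* is the assertion that the three classes agree.

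For the algebras (0-2), the equivalence is obtained in [6, Corollary 1.8] from a torus action, through Goodearl's criterion [5]. The hypotheses there force
$$\alpha_i(x_j)\in kx_j\quad(j<i),\qquad [\alpha_i,\delta_i]=\sigma_i\delta_i\quad\text{with }\sigma_i\in k^\times\tag{0-3}$$
by [6, Lemma 4.2]. Launois and Lecoutre [8] proved the equivalence assuming (0-3) and local nilpotence of the $\delta_i$. Lecoutre and Sierra [9] treated a family with nilpotent $\alpha_i$, and Luo, Wang and Wu [10] gave topological criteria. The equivalence fails in general, by work of Bell, Launois, León Sánchez and Moosa [1].

**0.2. Theorem.** *Let $A$ be as in (0-2), with every $\alpha_i$ locally finite. Suppose that, for each $i$, either $\delta_i$ is locally finite or $[\alpha_i,\delta_i]=\sigma_i\delta_i$ for some $\sigma_i\in k^\times$. Then $A$ satisfies the Poisson Dixmier–Moeglin equivalence.*

This is a consequence of an exact criterion, Theorem 2.4, which needs no finiteness assumption on $\alpha$ or $\delta$. Over an uncountable field it yields the following: if $B$ satisfies the Poisson Dixmier–Moeglin equivalence, and each of $\alpha$ and $\delta$ separately satisfies the equivalence for a single derivation, then $B[x;\alpha,\delta]_p$ satisfies the Poisson equivalence (Theorem 2.5).

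The closest earlier result of this kind is noncommutative. Bell, Wu and Wu [3] transfer the Dixmier–Moeglin equivalence to certain Ore extensions defined by one frame-preserving automorphism or one frame-preserving derivation.

**0.3. The Gel'fand–Kirillov problem.** For an antisymmetric matrix $\mu$ over $k$, let $L_\mu[y_1^{\pm1},\dots,y_s^{\pm1}]$ be the Poisson $L$-algebra with $\{y_i,y_j\}=\mu_{ij}y_iy_j$. Assuming (0-3) and local nilpotence of the $\delta_i$, Goodearl and Launois showed that $\operatorname{Fract}A/P$ is the quotient field of such an algebra, for every Poisson prime $P$ [6, Theorem 3.9]. Symmetric algebras of nilpotent and algebraic solvable Lie algebras lead instead to Poisson–Weyl fields, by Vergne [15] and Tauvel and Yu [14]. The next theorem gives one normal form that includes both kinds of field.

Call a derivation $\eta$ of $A_i$ *triangular* if $\eta(x_j)\in kx_j+A_{j-1}$ for all $j\le i$.

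**0.4. Theorem.** *Let $A$ be as in (0-2), with the $\alpha_i$ triangular and the $\delta_i$ arbitrary. For each Poisson prime $P$, the algebra $A/P$ has a Poisson simple localization of the form*
$$S=R[p_1,\dots,p_r],\qquad R=L_\mu[y_1^{\pm1},\dots,y_s^{\pm1}],$$
*where $L$ is a finitely generated field extension of $k$ and $\{p_i,p_j\}\in L$. The maps $D_j=\{p_j,-\}$ restrict to commuting, linearly independent derivations of $R$, with $D_j(L)\subseteq L$ and $D_j(y_i)\in Ly_i$.*

Under (0-3) one can take $r=0$ (Remark 3.9). In general, the Poisson Dixmier–Moeglin equivalence for $A$ reduces exactly to a question about the derivations $D_j|_L$ (Corollary 3.8). Every choice of $L$, $\mu$ and $D_j$ occurs (Proposition 4.4). The strategy of localizing at semi-invariants is modelled on McConnell's description of prime quotients of solvable enveloping algebras [11].

Two points are left open. For arbitrary $\alpha_i$, our criterion characterizes the equivalence for the whole chain $A_1,\dots,A_n$, not for $A_n$ alone. Also, we do not determine which nonzero values of $\{p_i,p_j\}$ can occur in Theorem 0.4.

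## 1. Generically simple differential fields

We first replace the Dixmier–Moeglin equivalence by a birational condition that is suitable for induction.

**1.1. Models.** Let $\Delta$ be a set of derivations. We use the following standard facts.

1. In a noetherian ring, primes minimal over a $\Delta$-ideal are $\Delta$-ideals [4, Lemma 3.3.3].
2. A $\Delta$-simple domain contains the constants of its quotient field, since the ideal of denominators of a constant is $\Delta$-stable.
3. If $R$ is $\Delta$-simple with field of constants $K$, then $R\otimes_KK'$ is $\Delta$-simple for every field $K'\supseteq K$ with trivial action. (Take an element of minimal tensor length in a nonzero $\Delta$-ideal, arrange that one coefficient is $1$, and differentiate.) In particular, for $\Delta$-fields $C\subseteq E$, the fields $C$ and $E^\Delta$ are linearly disjoint over $C^\Delta$.
4. The constants $K$ of a $\Delta$-field $F$ are algebraically closed in $F$. Thus $F\otimes_KK'$ is a domain, and by (2) and (3) its quotient field has constants $K'$.

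By a *differential field* we mean a field $F$ with a finite dimensional $F$-space $\mathcal D$ of derivations, such that $F$ is finitely generated over its field of constants $K$. A *model* is a finitely generated $K$-subalgebra $R$ with quotient field $F$, together with a finite spanning set $\Delta$ of $\mathcal D$ preserving $R$. By inverting a common denominator, we can find a model with any prescribed $\Delta$ that contains any prescribed finite subset of $F$.

We call $(F,\mathcal D)$ *generically simple* if it has a $\Delta$-simple model. We also write $(F,\Delta)$ or $(F,D)$ when $\mathcal D$ is spanned by $\Delta$ or by $D$. For a Poisson field, $\mathcal D$ is the span of the derivations $\{f,-\}$.

An affine algebra $R$ with a finite set $\Delta$ of derivations satisfies *condition* (DM) if $(\operatorname{Fract}R/P,\Delta)$ is generically simple for every $\Delta$-prime $P$. This defines (DM) for single derivations. It also defines (DM) for affine Poisson algebras, by taking for $\Delta$ the Hamiltonians of a set of generators.

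**1.2. Lemma.** *A model $(R,\Delta)$ of a generically simple field has a $\Delta$-simple localization $R[f^{-1}]$.*

*Proof.* Any two models have a common principal localization on which their spanning sets generate the same module of derivations. Simplicity is preserved by localization. ∎

By §1.1(1), $R[f^{-1}]$ is simple exactly when $f$ lies in every nonzero $\Delta$-prime of $R$.

The next lemma is an algebraic version of the fact that images of isolated types are isolated. See [2] for the model-theoretic viewpoint.

**1.3. Lemma.** *Let $(C,\mathcal D_0)$ and $(E,\mathcal D)$ be differential fields with $C\subseteq E$ and $\mathcal D|_C=E\mathcal D_0$. If $(E,\mathcal D)$ is generically simple, so is $(C,\mathcal D_0)$.*

*Proof.* Choose a finite spanning set $\Delta$ of $\mathcal D$ whose restrictions to $C$ lie in $\mathcal D_0$ and span it. Put $K=E^\Delta$ and $K_0=C^\Delta$. Let $Z$ be a model of $C$, so that $Z'=ZK\cong Z\otimes_{K_0}K$. Choose a $\Delta$-simple model $R\supseteq Z'$ of $E$.

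By generic freeness, $R[h^{-1}]$ is free over $Z'[h^{-1}]$ for some nonzero $h\in Z'$. Let $I$ be a nonzero $\Delta$-prime of $Z$. Then $IR=R$, so by faithful flatness a power of $h$ lies in $I\otimes_{K_0}K$. This ideal is radical, and hence contains $h$. Expand $h$ in a $K_0$-basis of $K$. Any nonzero coefficient is an element of $Z$ lying in every such $I$. ∎

**1.4. Lemma.** *Let $(F,\Delta)\subseteq(E,\Delta)$ be differential fields, with $E$ algebraic over $FE^\Delta$. If $F$ is generically simple, so is $E$.*

*Proof.* If $R$ is a simple model of $F$, then $RE^\Delta$ is simple by §1.1(3). Choose a model of $E$ containing it. By algebraicity, each nonzero ideal of that model meets $RE^\Delta$ nontrivially. ∎

**1.5. Lemma.** *If $D$ is a locally finite derivation of an affine algebra $R$, then $gD$ satisfies (DM) for every $g\in R$.*

*Proof.* Modulo a $gD$-stable prime, either $g$ vanishes and there is nothing to prove, or $D$ is defined and spans the same space as $gD$. So assume that $g=1$ and that $R$ is a domain, with quotient field $F$ and constants $K\subseteq F$. By §1.1(4) and Lemma 1.3, it suffices to treat the quotient field of $\bar R=RK\otimes_K\bar K$, whose constants are $\bar K$.

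We use Dixmier's argument with semi-invariants. The eigenvalues of $D$ on $\bar R$ generate a finitely generated group. Choose eigenvectors $e_1,\dots,e_l$ whose eigenvalues generate it. Every eigenvector has the same eigenvalue as some Laurent monomial in the $e_i$, and so is a $\bar K$-multiple of that monomial. Every nonzero $D$-ideal contains an eigenvector. Hence $\bar R[(e_1\cdots e_l)^{-1}]$ is simple. ∎

**1.6. Proposition.** *If $(R,\Delta)$ satisfies (DM), then every rational $\Delta$-prime is locally closed. The converse holds when $k$ is uncountable.*

*Proof.* Suppose that $R$ is a domain and that the constants $K$ of its quotient field are finite over $k$. Then some $R[f^{-1}]$ contains $K$ and is a model. Lemma 1.2 gives the first assertion.

For the converse we use a generic specialization; compare the base change theorem in [3]. The hypothesis passes to quotients and principal localizations. We may therefore assume that $R$ is a domain containing an affine subalgebra $Z$ whose quotient field is $K=(\operatorname{Fract}R)^\Delta$.

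Suppose that $\operatorname{Fract}R$ is not generically simple. Then the nonzero $\Delta$-primes meeting $Z$ trivially have intersection zero. Since $R$ has countable dimension, this is already true of countably many of them, say $P_1,P_2,\dots$. Choose a countable subfield $k_0$ over which $R,Z,\Delta$ and all the $P_j$ are defined, with $k_0$-forms $R_0,Z_0,P_{j,0}$. By linear disjointness, $K_0=\operatorname{Fract}Z_0$ is the field of constants of $\operatorname{Fract}R_0$.

As $k$ has infinite transcendence degree over $k_0$, the field $K_0$ embeds over $k_0$ in a finite extension $k'$ of $k$. We take $k'$ to be generated by $k$ and $K_0$. Then $Z\to k'$ is surjective, so
$$\bar R=R\otimes_Zk'=R_0K_0\otimes_{K_0}k'$$
is a quotient of $R$. By §1.1(4), it is the quotient by a rational $\Delta$-prime.

The ideals $P_{j,0}K_0\otimes_{K_0}k'$ of $\bar R$ are nonzero, radical and $\Delta$-stable, and their intersection is zero. Their minimal primes show that $0$ is not locally closed in $\bar R$, a contradiction. ∎

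Thus (DM) always implies the Poisson Dixmier–Moeglin equivalence, and the two are equivalent over uncountable fields.

## 2. The Dixmier–Moeglin equivalence for Poisson polynomial extensions

In Lemmas 2.1 and 2.2 and Proposition 2.3, $F$ is a finitely generated Poisson field. We put $C=Z_p(F)$ and $E=\operatorname{Fract}F[x;\alpha,\delta]_p$. The first lemma shows that $\alpha$ and $\delta$ together act on $C$ in only one direction.

**2.1. Lemma.** *There are a derivation $D$ of $C$ and a nonzero $g\in F[x]$ such that $\{x,z\}=gD(z)$ for all $z\in C$. If $\alpha|_C\ne0$, we may take $D=\alpha|_C$. If $\alpha|_C=0$, then $g\in F$, $\delta|_C=gD$ and $\alpha\delta(C)=0$.*

*Proof.* Note that $\alpha(C)\subseteq C$. For $z\in C$ and $b\in F$, equation (0-1) reads
$$\{\delta(z),b\}=\delta(z)\alpha(b)-\alpha(z)\delta(b).\tag{2-1}$$
For $b\in C$ the left side vanishes. Hence, if $\alpha|_C\neq0$, then $\delta|_C=h\alpha|_C$ for some $h\in F$, and we take $g=x+h$.

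If $\alpha|_C=0$, then $\{\delta(z),b\}=\delta(z)\alpha(b)$. Taking $b=\delta(z)$ gives $\alpha\delta(z)=0$. The same equation shows that ratios of nonzero elements of $\delta(C)$ lie in $C$. Let $g$ be any nonzero element of $\delta(C)$, or $g=1$ if there is none, and put $D=g^{-1}\delta|_C$. ∎

The derivation $D$ is unique up to a factor in $C^\times$. We call it the *central derivation* of the extension.

**2.2. Lemma.** *If $Z_p(E)\subseteq F$, then $F[x]$ has at most one nonzero Poisson prime.*

*Proof.* Let $f$ be a monic generator of a nonzero Poisson prime, of degree $l$. For $b\in F$, the bracket $\{f,b\}$ is a multiple of $f$, and comparing coefficients of $x^l$ gives $\{f,b\}=l\alpha(b)f$.

If $f'$, of degree $l'$, is a second such polynomial, then $c=f^{l'}/(f')^{l}$ is transcendental over $F$ and Poisson commutes with $F$. The derivation $\{c,-\}$ vanishes on $F(c)$, and therefore on its algebraic extension $E$. Thus $c\in Z_p(E)\setminus F$. ∎

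**2.3. Proposition.** (a) *If $E$ is generically simple, so is $(C,D)$.*

(b) *If $F$ and $(C,D)$ are generically simple, so is $E$.*

*Proof.* (a) By Lemma 2.1, the restrictions to $C$ of the Hamiltonians of $E$ span $ED$. Apply Lemma 1.3.

(b) Put $K=Z_p(E)$. If $K\not\subseteq F$, then $E$ is algebraic over $FK$. The Hamiltonians of $E$ are then spanned by those of elements of $F$, and Lemma 1.4 applies.

Now assume that $K\subseteq F$, so that $K=C^D$. Let $Z$ be a $D$-simple model of $C$. Choose a finitely generated Poisson $K$-subalgebra $R$ of $F$, with quotient field $F$, that is stable under $\alpha$ and $\delta$ and contains $Z$ and the coefficients of $g$. By Lemma 1.2, after inverting one more element we may assume that $RC$ is Poisson simple. Note that $RC$ is the localization of $R$ at $Z\setminus\{0\}$, and that $R[x]$ is a model of $E$.

Let $P$ be a nonzero Poisson prime of $R[x]$ with $g\notin P$. For $z\in P\cap Z$ we have $gD(z)\in P$, whence $D(z)\in P$. Thus $P\cap Z=0$. Simplicity of $RC$ now gives $P\cap R=0$.

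So $P$ is contracted from a nonzero Poisson prime of $F[x]$, and by Lemma 2.2 there is at most one such $P$. Choose a nonzero $h$ in it, or $h=1$ if it does not exist. Then $gh$ lies in every nonzero Poisson prime of $R[x]$. ∎

**2.4. Theorem.** *Let $B$ be an affine Poisson algebra satisfying (DM), and let $A=B[x;\alpha,\delta]_p$. Then $A$ satisfies (DM) if and only if the following holds: for every $(\alpha,\delta)$-stable Poisson prime $Q$ of $B$, the field $Z_p(\operatorname{Fract}B/Q)$ with its central derivation is generically simple.*

*Proof.* If $Q$ is $(\alpha,\delta)$-stable, then $Q[x]$ is a Poisson prime of $A$. Necessity therefore follows from Proposition 2.3(a).

Conversely, let $P$ be a Poisson prime of $A$, and put $Q=P\cap B$. If $A/P$ is algebraic over $B/Q$, then its quotient field is generically simple by Lemma 1.4. Otherwise $P=Q[x]$. In that case $\alpha(b)x+\delta(b)\in Q[x]$ for $b\in Q$, so $Q$ is $(\alpha,\delta)$-stable. Apply Proposition 2.3(b). ∎

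In particular, for any algebra (0-2), all of $A_1,\dots,A_n$ satisfy (DM) if and only if all the central derivations arising along the chain are generically simple.

**2.5. Theorem.** *Let $B$ be an affine Poisson algebra, and let $\phi$ be a polynomial over $k$ with $\phi(0)\neq0$. If $B$, $\alpha$ and $\delta^*=\phi(\operatorname{ad}\alpha)(\delta)$ each satisfy (DM), then so does $B[x;\alpha,\delta]_p$.*

*Proof.* Let $Q$ be an $(\alpha,\delta)$-stable Poisson prime, so that $Q$ is also $\delta^*$-stable. Put $F=\operatorname{Fract}B/Q$, and let $C,D,g$ be as in Lemma 2.1.

If $\alpha|_C\ne0$, then $(C,D)$ is generically simple by Lemma 1.3, applied to $(F,\alpha)$. Otherwise $\alpha$ kills both $C$ and $\delta(C)$, so
$$\delta^*|_C=\phi(0)\delta|_C=\phi(0)gD.$$
We then apply Lemma 1.3 to $(F,\delta^*)$. In both cases Theorem 2.4 finishes the proof. ∎

*Proof of Theorem 0.2.* At the $i$-th step, apply Theorem 2.5 and Lemma 1.5, with $\phi=1$ or $\phi(t)=t-\sigma_i$. By induction $A$ satisfies (DM), and Proposition 1.6 applies. ∎

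## 3. Localizations of Poisson prime quotients

Theorem 0.4 is proved by induction on $n$. The induction must keep track of the derivations $\alpha_i$ that come later in the chain, so we work equivariantly.

**3.1. Split actions.** Let $\mathfrak h$ be a finite dimensional abelian Lie algebra. Call an $\mathfrak h$-module *split* if it is locally finite and the eigenvalues of each element of $\mathfrak h$ lie in a finitely generated subgroup of $k$. An *eigenvector* is a nonzero common eigenvector of $\mathfrak h$. Every nonzero submodule of a split module contains one.

For split actions by derivations on a domain, localization at eigenvectors preserves splitness. Two successive localizations at eigenvectors are again such a localization. The domain is $\mathfrak h$-simple exactly when all its eigenvectors are units.

**3.2. Lemma.** *Let $Z$ be a noetherian $\mathfrak h$-simple domain. Every finitely generated $Z$-module with a compatible split action of $\mathfrak h$ is free.*

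*Proof.* The annihilator of an eigenvector $v$ is a proper $\mathfrak h$-ideal, so $Zv\cong Z$. Pass to the quotient by $Zv$ and use the ascending chain condition. ∎

**3.3. Frames.** Let $S$ be a Poisson domain with a split action of $\mathfrak h$ by Poisson derivations. A *preframe* is a presentation
$$S=Z[y_1^{\pm1},\dots,y_s^{\pm1}][p_1,\dots,p_r]$$
in independent variables over a localization $Z$ of an affine algebra, such that the following hold for $M=Z+\sum_jZp_j$.

- **(F1)** $\{Z,Z\}=\{Z,y_i\}=0$, and $\{y_i,y_j\}=\mu_{ij}y_iy_j$ with $\mu_{ij}\in k$.
- **(F2)** $\{M,Z\}\subseteq Z$, $\{M,y_i\}\subseteq Zy_i$ and $\{M,M\}\subseteq M$.
- **(F3)** $Z$ and $M$ are $\mathfrak h$-stable, and the $y_i$ are eigenvectors.

Let $U$ consist of the elements of $Z$ and the symbols $\log y_i$. For a derivation $\theta$, put $\theta(\log y_i)=\theta(y_i)/y_i$. Set $X_z=\{z,-\}$ for $z\in Z$, and $X_{\log y_i}=y_i^{-1}\{y_i,-\}$. The $X_u$, for $u\in U$, are commuting $Z$-linear Poisson derivations. On $S_a=y^aZ[p_1,\dots,p_r]$, where $a\in\mathbb Z^s$, they act by
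$$X_u(y^af)=y^a\Bigl(\mu(u,a)f+\sum_jX_u(p_j)\frac{\partial f}{\partial p_j}\Bigr).\tag{3-1}$$
Here $X_u(p_j)\in Z$, $\mu(z,a)=0$ and $\mu(\log y_i,a)=\sum_j\mu_{ij}a_j$. We extend expressions such as $X_u$ and $\theta(u)$ linearly to formal $Z$-linear combinations $\xi$ of elements of $U$.

The restrictions $X_u|_M$ span a submodule $\Theta$ of $(M/Z)^*=\operatorname{Hom}_Z(M/Z,Z)$. It is $\mathfrak h$-stable, because $[\eta,X_u]=X_{\eta(u)}$ for $\eta\in\mathfrak h$. The module $(M/Z)^*$ is split, since it embeds in $\operatorname{Hom}_k(W,Z)$ for a finite dimensional stable generating subspace $W$ of $M$.

A preframe is a *frame* if it also satisfies the following.

- **(F4)** $\Theta=(M/Z)^*$.
- **(F5)** $\mu a\ne0$ for every nonzero $a\in\mathbb Z^s$.
- **(F6)** $Z$ is $\mathfrak h$-simple.

Under (F4), there are formal combinations $\xi_j$ with $X_{\xi_j}=\partial/\partial p_j$ on $S_0$. Part (b) of the next lemma extends the known description of Poisson ideals of Poisson tori [6, Lemma 3.2].

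**3.4. Lemma.** *For a preframe satisfying (F4) and (F5):*

(a) *$Z=\{b\in S\mid X_ub=0\text{ for all }u\}$ and $M=\{b\in S\mid X_ub\in Z\text{ for all }u\}$.*

(b) *Every Poisson ideal of $S$ is generated by its intersection with $Z$.*

*Proof.* By (3-1) and (F5), the $S_a$ are distinct joint generalized eigenspaces of the $X_{\log y_i}$.

An element of either set in (a) is killed by all products $X_uX_v$, and so lies in $S_0$. Applying the $X_{\xi_j}$ proves (a).

A Poisson ideal $I$ contains the $S_a$-components of its elements, so it is generated by $I\cap S_0$. This ideal of $S_0$ is stable under all $\partial/\partial p_j$, and is therefore generated by $I\cap Z$. ∎

**3.5. Lemma.** *Let $S$ have a preframe, and assume one of the following.*

(i) *The preframe satisfies (F4).*

(ii) *It satisfies (F6), and $N/Z$ has rank at most one, where $N=\{m\in M\mid X_um=0\text{ for all }u\}$.*

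*Then, for each $\mathfrak h$-stable Poisson prime $P$, some localization of $S/P$ at eigenvectors has a frame.*

*Proof.* Assume (ii). By Lemma 3.2, both $\Theta$ and $(M/Z)^*/\Theta$ are free. After changing the $p_j$, either (F4) holds, or $\Theta$ is spanned by the first $r-1$ coordinate functionals and $N=Z+Zp_r$.

In the latter case $N$ is $\mathfrak h$-stable, and $\{M,N\}\subseteq N$ because
$$X_u\{m,m'\}=\{X_um,m'\}+\{m,X_um'\}=0\qquad(m\in M,\ m'\in N).$$
Replacing $Z$ by $Z[p_r]$ and $M$ by $Z[p_r]M$ gives a preframe satisfying (F4). So we may assume (i).

The kernel of $\mu$ on $\mathbb Z^s$ is a direct summand. Make a monomial change of the $y_i$ adapted to it, and adjoin to $Z$ the variables corresponding to this kernel, together with their inverses. This preserves (F1)–(F4) and achieves (F5).

By Lemma 3.4(b), $S/P$ inherits a preframe over $Z/(P\cap Z)$ satisfying (F4) and (F5). Inverting the eigenvectors of that ring achieves (F6). ∎

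The next proposition is the main step. Translations of $x$ play the same role in it as in the proof of [6, Proposition 1.3].

**3.6. Proposition.** *Let $S$ have a frame for the abelian Lie algebra $\mathfrak h'=\mathfrak h\oplus k\alpha$. Suppose that the action of $\mathfrak h$ extends to an action by Poisson derivations on $S[x;\alpha,\delta]_p$, with $\eta(x)\in kx+S$ for $\eta\in\mathfrak h$. Then, for each $\mathfrak h$-stable Poisson prime $P$ of $S[x]$, some localization of $S[x]/P$ at $\mathfrak h$-eigenvectors has a frame for $\mathfrak h$.*

*Proof.* The action of $\mathfrak h$ on $S[x]$ is split. Put $T_u=X_u+\alpha(u)$ for $u\in U$. Since $\alpha(u)\in Z$, these operators commute and are $Z$-linear.

Replacing $x$ by $x+d$, with $d\in S$, leaves $\alpha$ unchanged and replaces $\delta$ by $\delta+\{d,-\}-d\alpha$. Thus it replaces $\delta(u)$ by $\delta(u)-T_ud$. Equation (0-1) gives
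$$\delta(X_ub)=T_u\delta(b)+\{\delta(u),b\}-\delta(u)\alpha(b)\qquad(u\in U,\ b\in S).\tag{3-2}$$
Taking $b\in Z$ or $b=y_j$ yields
$$T_u\delta(v)=T_v\delta(u)\qquad(u,v\in U).\tag{3-3}$$

On $S_a$, the operator $T_u$ is multiplication by $\chi_a(u)=\alpha(u)+\mu(u,a)$ plus an operator that lowers degree in the $p_j$. Call $a$ *resonant* if $\chi_a(u)=0$ for all $u$. By (F5), at most one $a$ is resonant.

Suppose that $a$ is not resonant. Then either $\alpha(Z)\ne0$, in which case $Z\alpha(Z)=Z$ by (F6), or some $\chi_a(\log y_i)$ lies in $k^\times$. In both cases $\chi_a(\xi)=1$ for some formal combination $\xi$, and $T_\xi$ is bijective on $S_a$. Write $\delta_a(u)$ for the $S_a$-component of $\delta(u)$, and put $d_a=T_\xi^{-1}\delta_a(\xi)$. By (3-3),
$$T_ud_a=\delta_a(u)\qquad\text{for all }u\in U.$$
Only finitely many $\delta_a$ are nonzero, since $Z$ is a localization of an affine algebra. After translating $x$ by the sum of the $d_a$, we may assume that $\delta_a=0$ for all nonresonant $a$.

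**Case 1: no index is resonant.** Now $\delta(U)=0$, and the $T_u$ have zero common kernel on $S$. For $m\in M$, equation (3-2) gives $T_u\delta(m)=0$. Therefore $\delta=0$.

Write $\eta(x)=cx+b$, with $c\in k$ and $b\in S$. Applying $\eta$ to $\{x,f\}=\alpha(f)x$ gives $\{b,f\}=\alpha(f)b$ for all $f\in S$. Hence $T_ub=0$ for all $u$, and $b=0$. So $x$ is an $\mathfrak h$-eigenvector.

If $x\in P$, apply Lemma 3.5(i) to $S[x]/(x)=S$. Otherwise, it suffices to construct a preframe of $S[x^{\pm1}]$ satisfying Lemma 3.5(ii).

*The coefficient ring.* Put $Z_1=\ker\alpha|_Z$, and let $Z^{(\lambda)}$ denote the generalized eigenspaces of $\alpha$ on $Z$. Each nonzero $Z^{(\lambda)}$ contains an $\mathfrak h'$-eigenvector, which is a unit. The eigenvalues therefore form a finitely generated free abelian group, and
$$Z=Z^{(0)}[t_1^{\pm1},\dots,t_l^{\pm1}]$$
for suitable $\mathfrak h'$-eigenvectors $t_i$.

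If $\alpha(Z^{(0)})\ne0$, then the nonzero submodule $\alpha(Z^{(0)})\cap Z_1$ contains a unit. Hence $\alpha(q)=1$ for some $q\in Z^{(0)}$, and Taylor's formula gives $Z^{(0)}=Z_1[q]$. Thus
$$Z=Z_1[t_1^{\pm1},\dots,t_l^{\pm1}][q],$$
where $q$ is to be omitted, here and below, if $\alpha(Z^{(0)})=0$. The ring $Z_1$ is a quotient of $Z$, and it is $\mathfrak h$-simple. Moreover, $Z=Z_1+\alpha(Z)$.

*The variables $p_j$.* Let $U_1$ consist of $Z_1$, the $\log t_i$ and the $\log y_i$. The $X_u$ for $u\in U_1\cup\{q\}$ commute with $\alpha$ and span $(M/Z)^*$ over $Z$. Let $\Theta_1$ be their $Z_1$-span in $(M/Z)^*$.

The surjection $Z\otimes_{Z_1}\Theta_1\to(M/Z)^*$ is injective. Indeed, a relation $\sum t^bq^j\theta_{b,j}=0$ splits according to the generalized eigenvalues of $\alpha$. After dividing by $t^b$, repeated application of $\alpha$ shows that the coefficients vanish one by one.

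So $\Theta_1$ is finitely generated. It is $\mathfrak h$-stable, since $\eta(q)\in Z_1$, and hence it is free by Lemma 3.2. Choose the $p_j$ dual to a basis of $\Theta_1$. Then $\alpha(p_j)\in Z$, and after adding elements of $Z$ to the $p_j$ we have $\alpha(p_j)\in Z_1$. Consequently,
$$M_1:=Z_1+Z_1q+\sum_jZ_1p_j=\{m\in M\mid\alpha(m)\in Z_1\}.$$

*The preframe.* We claim that
$$S[x^{\pm1}]=Z_1[t_1^{\pm1},\dots,t_l^{\pm1},y_1^{\pm1},\dots,y_s^{\pm1},x^{\pm1}][p_1,\dots,p_r,q]$$
is a preframe. Conditions (F1) and (F3) follow from the construction. For $u\in U_1$ and $m\in M_1$, we have $X_um\in Z$ and $\alpha(X_um)=X_u\alpha(m)=0$, so $X_um\in Z_1$. Also $X_{\log x}m=\alpha(m)\in Z_1$. Finally,
$$\alpha\{M_1,M_1\}\subseteq\{Z_1,M_1\}+\{M_1,Z_1\}\subseteq Z_1,$$
so $\{M_1,M_1\}\subseteq M_1$. This proves (F2).

For this preframe, $N$ consists of the elements of $M_1$ killed by $\alpha$ and by all $X_u$ with $u\in U_1$. Such an element that is also killed by $X_q$ lies in $Z$, by Lemma 3.4(a), and hence in $Z_1$. Thus $X_q$ embeds $N/Z_1$ in $Z_1$; if $q$ is absent, then $N=Z_1$. Lemma 3.5(ii) applies.

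**Case 2: an index $a$ is resonant.** Then $\alpha(Z)=0$, so $Z$ is $\mathfrak h$-simple. Replace $x$ by $y^{-a}x$. We still have $\eta(x)\in kx+S$, and the structure maps become
$$\alpha'=\alpha-y^{-a}\{y^a,-\},\qquad\delta'=y^{-a}\delta.$$
They satisfy $\alpha'(U)=0$ and $\delta'(U)\subseteq S_0$. Equations (3-2) and (3-3) hold for $\alpha',\delta'$, with $X_u$ in place of $T_u$.

By (3-3), $\partial\delta'(\xi_i)/\partial p_j$ is symmetric in $i$ and $j$. Hence there is $d\in S_0$ with $\delta'(\xi_j)=\partial d/\partial p_j$ for all $j$. After replacing $x$ by $x+d$, we have $\delta'(\xi_j)=0$. Then
$$\partial\delta'(u)/\partial p_j=X_u\delta'(\xi_j)=0,$$
so $\delta'(U)\subseteq Z$.

Let $m\in M$. Since $X_u\alpha'(m)=\alpha'(X_um)=0$, Lemma 3.4(a) gives $\alpha'(m)\in Z$. By (3-2),
$$X_u\delta'(m)=\delta'(X_um)-\{\delta'(u),m\}+\delta'(u)\alpha'(m)\in Z,$$
so $\delta'(m)\in M$. It follows that $M'=M+Zx$ satisfies (F2).

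If $\eta(x)=cx+b$, with $c\in k$ and $b\in S$, then
$$X_u\eta(x)=\eta(X_ux)-X_{\eta(u)}x\in Z.$$
Hence $X_ub\in Z$ for all $u$, and $b\in M$. Thus adjoining $x$ to the list of $p_j$ gives a preframe of $S[x]$. Its module $N$ satisfies $N\cap M=Z$, so $N/Z$ embeds in $M'/M\cong Z$. Lemma 3.5(ii) applies again. ∎

**3.7. Theorem.** *Let $A$ be as in (0-2), with triangular $\alpha_i$. Let $\mathfrak h$ be a finite dimensional space of commuting triangular Poisson derivations of $A$, and $P$ an $\mathfrak h$-stable Poisson prime. Then some localization of $A/P$ at eigenvectors has a frame.*

*Proof.* Triangular derivations act in a split manner. We use induction on $n$, the case $A=k$ being trivial. Write $A=B[x;\alpha,\delta]_p$ and $Q=P\cap B$. Apply $\eta\in\mathfrak h$ to $\{x,b\}=\alpha(b)x+\delta(b)$ and compare coefficients of $x$. This shows that $\eta|_B$ commutes with $\alpha$.

**Case 1: $\alpha(Q)\subseteq Q$.** Then $\delta(Q)\subseteq Q$ as well, because $\delta(b)=\{x,b\}-\alpha(b)x$. By induction, applied to $\mathfrak h|_B+k\alpha$, the algebra $B/Q$ has a localization $S$ at eigenvectors that has a frame. Now $S[x;\alpha,\delta]_p$ is a localization of $A/QA$ in which $P$ survives. Apply Proposition 3.6.

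**Case 2: $\alpha(b)\notin Q$ for some $b\in Q$.** The image $\bar x$ of $x$ in $A/P$ equals $-\delta(b)/\alpha(b)$, and so lies in $\operatorname{Fract}B/Q$. Let $S$ be a localization of $B/Q$ at $\mathfrak h$-eigenvectors that has a frame.

Since $\{\bar x,S\}$ and $\mathfrak h\bar x$ lie in $S\bar x+S$, the nonzero ideal $\{f\in S\mid f\bar x\in S\}$ is Poisson and $\mathfrak h$-stable. By Lemma 3.4(b) and (F6), it equals $S$. Thus $\bar x\in S$, and $S$ is a localization of $A/P$. ∎

*Proof of Theorem 0.4.* Apply Theorem 3.7 with $\mathfrak h=0$. Then $L=Z$ is a field, and $S$ is Poisson simple by Lemma 3.4(b).

Choose $u_1,\dots,u_r\in U$ such that the $X_{u_i}$ form a basis of $(M/L)^*$, and take the $p_j$ to be dual to it. This gives the linear independence of the $D_j$. Each $X_{u_i}(p_j)$ is $0$ or $1$, so every $X_{u_l}$ kills $\{p_i,p_j\}\in M$. Hence $\{p_i,p_j\}\in L$. The commutator $[D_i,D_j]=\{\{p_i,p_j\},-\}$ therefore vanishes on $R$. ∎

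**3.8. Corollary.** *In Theorem 0.4, $\operatorname{Fract}A/P$ is generically simple if and only if $(L,\{D_1,\dots,D_r\})$ is. Hence $A$ satisfies (DM) if and only if the latter condition holds for every $P$.*

*Proof.* Necessity is Lemma 1.3. For sufficiency, note that by §1.1(2) and Lemma 3.4(a), the Poisson center of $\operatorname{Fract}A/P$ is the field of constants of the $D_j$ in $L$.

Choose a simple model $Z$ of $L$, for the spanning set $\{D_j\}$, containing all $D_j(y_i)/y_i$, all $\{p_i,p_j\}$, and those $u_i$ that lie in $L$. Then $Z[y_1^{\pm1},\dots,y_s^{\pm1}][p_1,\dots,p_r]$ is a model of $\operatorname{Fract}A/P$ satisfying (F1)–(F5) for $\mathfrak h=0$. It is Poisson simple by Lemma 3.4(b). ∎

**3.9. Remark.** Under (0-3), the construction keeps $r=0$, which recovers the quadratic fields of [6, Theorem 3.9]. In Case 1 of Proposition 3.6 no variable $q$ appears, because $\alpha$ is diagonalizable. In Case 2, the original $\delta$ satisfies $\alpha\delta(u)=\sigma\delta(u)$ with $\sigma\neq0$, while $\alpha$ vanishes on $S_a=Zy^a$. Hence $\delta_a=0$, and the modified variable $x$ is absorbed into $Z$.

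## 4. Examples and sharpness

**4.1. Algebras covered by Section 2.** By (0-3), Theorem 0.2 contains [6, Corollary 1.8] and the corresponding theorem of [8]. It also covers Poisson–Weyl algebras and symmetric algebras of completely solvable Lie algebras.

For the algebras of [9], each $\alpha_i$ is locally nilpotent and each $\delta_i$ is a polynomial multiple of a diagonal derivation. They are covered by Theorem 2.5 and Lemma 1.5.

**4.2. Algebras beyond torus methods.** Let $D$ be a derivation of $k[z_1,\dots,z_l]$ with
$$D(z_i)=a_iz_i+b_i,\qquad a_i,b_i\in k[z_1,\dots,z_{i-1}].$$
Give this ring the zero bracket, and put $A=k[z_1,\dots,z_l][p;0,D]_p$. If the variables are adjoined in the order $p,z_1,\dots,z_l$, the structure maps are $-a_i\,\partial/\partial p$ and $-b_i\,\partial/\partial p$. These are locally nilpotent, so Theorem 0.2 applies.

For instance, take $D=y\,\partial/\partial y+cz\,\partial/\partial z$ on $\mathbb C[c,y,z]$. Then $Z_p(A)=\mathbb C[c]$, and the Poisson prime $(c-c_0)$ is rational exactly when $c_0\notin\mathbb Q$. A torus acting rationally by Poisson automorphisms therefore preserves the subset $\mathbb Q$ of the $c$-line, and so fixes $c$. It then has infinitely many stable Poisson primes, and the criterion of [5] cannot be used.

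Also $\{p/y,y\}=1$, so $\operatorname{Fract}A$ is not a quadratic Poisson field [6, Corollary 5.3]. Thus [8] does not apply in any coordinates.

**4.3. The hypotheses of Theorem 2.5.** Let $B$ be an affine algebra with zero bracket, and $D$ any derivation of $B$. By Theorem 2.4, each of $B[x;D,0]_p$ and $B[x;0,D]_p$ satisfies (DM) if and only if $D$ does. So the conditions on $\alpha$ and on $\delta$ are exact in these cases.

By [1, Theorem 4.1], there is a complex affine domain with a derivation for which the zero ideal is rational but not locally closed. Lift this derivation to a polynomial ring $B$. Then both extensions above have the form (0-2), and both fail the Poisson Dixmier–Moeglin equivalence by Proposition 1.6. Thus neither the condition on the $\alpha_i$ nor the condition on the $\delta_i$ can be removed from Theorem 0.2.

The next result shows that Theorem 0.4 allows no further restriction on $L$, $\mu$ or the $D_j$.

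**4.4. Proposition.** *Let $L$ be a finitely generated field over $k$, and $R=L_\mu[y_1^{\pm1},\dots,y_s^{\pm1}]$. Let $D_1,\dots,D_r$ be commuting derivations of $R$ with $D_j(L)\subseteq L$ and $D_j(y_i)\in Ly_i$. Give $R[p_1,\dots,p_r]$ the bracket with $\{p_j,-\}|_R=D_j$ and $\{p_i,p_j\}=0$. Then it is a localization of a Poisson prime quotient of an algebra (0-2) with triangular $\alpha_i$.*

*Proof.* By the primitive element theorem, $L=\mathcal O/f\mathcal O$, where $\mathcal O=k[z_0,\dots,z_l]_{(f)}$, the polynomial $f$ is irreducible, and $\partial f/\partial z_0$ is a unit of $\mathcal O$. Put $\tilde R=\mathcal O_\mu[y_1^{\pm1},\dots,y_s^{\pm1}]$.

Let $\partial_1,\dots,\partial_{l+s}$ be the commuting derivations of $\tilde R$ that kill $f$ and are dual to $z_1,\dots,z_l,\log y_1,\dots,\log y_s$. Their $\mathcal O$-span $V$ consists of Poisson derivations. Lift each $D_j$ to $\tilde D_j=\sum_ia_{ji}\partial_i\in V$. Then $[\tilde D_i,\tilde D_j]\in fV$ and $[V,fV]\subseteq fV$.

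Adjoin to $\tilde R[f^{-1}]$ Poisson commuting indeterminates $\zeta_i$ with $\{\zeta_i,-\}=\partial_i$, and central indeterminates $c_j$. The elements
$$e_i=f\zeta_i,\qquad\pi_j=\sum_ia_{ji}\zeta_i+c_j$$
are algebraically independent over $\tilde R$. They satisfy $\{e_i,e_j\}=0$, and all $\{\pi_i,e_j\}$ and $\{\pi_i,\pi_j\}$ lie in $\sum_t\mathcal Oe_t$. Hence $\tilde R[e,\pi]$ is a Poisson algebra. The elements $f$ and $e_i$ generate a Poisson prime of it, with quotient $R[p_1,\dots,p_r]$.

It remains to clear denominators. List the $e_i$, followed by the $\pi_j$, as $v_1,v_2,\dots$. Choose $g\in k[z]\setminus(f)$ to be a common denominator for the coefficients in all brackets of generators, and put $w_a=g^2v_a$. Then
$$\{w_b,w_a\}=g^4\{v_b,v_a\}+2g\{v_b,g\}\,w_a-2g\{v_a,g\}\,w_b.$$
Here $g\{v_a,g\}$ and $g\{v_b,g\}$ lie in $k[z]$. For $a<b$, the first term is a $k[z]$-linear combination of $w_1,\dots,w_{b-1}$.

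So $k[z,y,w]$, with the variables in this order, has the form (0-2). The derivation $\alpha$ attached to $y_i$ is diagonal. The one attached to $w_b$ kills the $z_i$ and $y_i$ and maps each earlier $w_a$ into $k[z]$. All of them are triangular, and $\tilde R[e,\pi]$ is a localization of $k[z,y,w]$. ∎

**4.5. Triangularity cannot be omitted.** Let $k$ be algebraically closed, and let $A=k[z][x;z^3\,d/dz,0]_p$, so that $\{x,z\}=xz^3$. Suppose that $\operatorname{Fract}A$ had the form given in Theorem 0.4.

If $r=0$, it would be a quadratic Poisson field in two variables over $k$. If $r>0$, then $r=1$, and $\operatorname{Fract}R=k(v)$ for some $v$ by Lüroth's theorem. The elements $p_1/D_1(v)$ and $v$ would then exhibit $\operatorname{Fract}A$ as a Poisson–Weyl field.

Goodearl and Zhang show that the field with $\{x,z\}=xz^3$ is of neither type [7, end of §1.1 and Proposition 4.6]. Hence Theorem 0.4 fails for arbitrary $\alpha_i$, even when all $\delta_i$ are zero.

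## References

1. J. Bell, S. Launois, O. León Sánchez and R. Moosa, *Poisson algebras via model theory and differential-algebraic geometry*, J. Eur. Math. Soc. 19 (2017); arXiv:1406.0867.
2. J. Bell, O. León Sánchez and R. Moosa, *D-groups and the Dixmier–Moeglin equivalence*, Algebra Number Theory 12 (2018); arXiv:1612.00069.
3. J. Bell, K. Wu and S. Wu, *The Dixmier–Moeglin equivalence for extensions of scalars and Ore extensions*, arXiv:1607.04131.
4. J. Dixmier, *Enveloping Algebras*, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.
5. K. R. Goodearl, *A Dixmier–Moeglin equivalence for Poisson algebras with torus actions*, arXiv:math/0512514.
6. K. R. Goodearl and S. Launois, *The Dixmier–Moeglin equivalence and a Gel'fand–Kirillov problem for Poisson polynomial algebras*, arXiv:0705.3486. Numbering follows the 2007 version.
7. K. R. Goodearl and J. J. Zhang, *Poisson fields of two variables*, arXiv:2605.24835.
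8. S. Launois and C. Lecoutre, *Poisson deleting derivations algorithm and Poisson spectrum*, arXiv:1409.4604.
9. C. Lecoutre and S. J. Sierra, *A new family of Poisson algebras and their deformations*, arXiv:1611.04306.
10. J. Luo, X. Wang and Q. Wu, *Poisson Dixmier–Moeglin equivalence from a topological point of view*, arXiv:1908.06542.
11. J. C. McConnell, *Representations of solvable Lie algebras and the Gelfand–Kirillov conjecture*, Proc. London Math. Soc. (3) 29 (1974).
12. S.-Q. Oh, *Symplectic ideals of Poisson algebras and the Poisson structure associated to quantum matrices*, Comm. Algebra 27 (1999).
13. S.-Q. Oh, *Poisson polynomial rings*, Comm. Algebra 34 (2006).
14. P. Tauvel and R. W. T. Yu, *Algèbres de Poisson et algèbres de Lie résolubles*, Comm. Algebra 38 (2010).
15. M. Vergne, *La structure de Poisson sur l'algèbre symétrique d'une algèbre de Lie nilpotente*, Bull. Soc. Math. France 100 (1972).
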